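\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ricci}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\hbc}{HBC}
\DeclareMathOperator{\hsc}{HSC}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\leb}{Leb}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
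\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm d}
\let\epsilon=\varepsilon

\begin{document}

\title[Sharp asymptotics for the curvatures of random submanifolds]{Sharp asymptotics and concentration for the curvatures of random complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancona and Gayet bounded the expected volume fraction of a random degree $d$ submanifold of a projective $n$-fold on which the holomorphic bisectional, holomorphic sectional, Ricci or scalar curvature fails to be negative. We find the asymptotics of this expectation, with its constant. We then exhibit a threshold: on one side the random fraction is equivalent to its mean, and on the other the exceptional set is empty with high probability. For instance, if $n\geq 5$, a random submanifold of dimension at least two has everywhere negative scalar curvature with probability tending to one. Finally, the distribution of the curvature along the submanifold is close to a universal law outside an event of probability $e^{-cd^n}$, and the speed $d^n$ is optimal.
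\end{abstract}

\maketitle

\section{Introduction}

Consider a K\"ahler manifold $Z$, with complex structure $J$ and curvature tensor $R$. Two unit tangent vectors $X,Y$ at a point define the \emph{holomorphic bisectional curvature}
$$\hbc(X,Y)=R(X,JX,Y,JY).$$
If $(e_i)$ is a unitary basis of the tangent space, the \emph{holomorphic sectional}, \emph{Ricci} and \emph{scalar} curvatures are, in the normalization of \cite{AG},
$$\hsc(X)=\hbc(X,X),\qquad \ricci(X)=\sum_i\hbc(X,e_i),\qquad \scal=\sum_{i,j}\hbc(e_i,e_j).$$
On a complex submanifold, the second fundamental form makes a non-positive contribution to each of them. For a typical submanifold of large degree $d$ this contribution is of order $d$, except near the points where the second fundamental form degenerates. This paper determines the size of the exceptional region.

\subsection{The probabilistic model}
Let $M$ be a connected complex projective manifold of dimension $n\geq2$. Let $(L,h)$ be a Hermitian holomorphic line bundle on $M$ with positive first Chern form $\omega$, and let $g=\omega(\cdot,J\cdot)$. Let $(E,h^E)$ be a Hermitian holomorphic vector bundle of rank $r\in\{1,\dots,n-1\}$. We set
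$$m=n-r,\qquad N=\tfrac12m(m+1).$$
We give $H^0(M,E\otimes L^d)$ the $L^2$ norm defined by these metrics and by $\omega^n/n!$, and the probability measure $\mu_d$ with density proportional to $e^{-\|s\|^2}$, as in \cite{SZ,AG}. For large $d$, the zero set $Z(s)$ is almost surely a submanifold of dimension $m$. It carries the metric induced by $g$.

Let $\kappa$ be one of the four curvatures. On an $m$-dimensional tangent space $V$, it is a function on a compact manifold $\cD(V)$ of \emph{directions} $\xi$. The following table gives $\cD(V)$, a quantity $|B(\xi)|^2$ attached to any symmetric complex bilinear map $B$ on $V$, and an integer $k$. The vectors $X,Y$ are unit representatives of $\xi$.
$$
\begin{array}{c|c|c|c}
\kappa&\cD(V)&|B(\xi)|^2&k\\ \hline
\hbc&\PP(V)\times\PP(V)&|B(X,Y)|^2&r-2m+2=3r-2n+2\\
\hsc&\PP(V)&|B(X,X)|^2&r-m+1=2r-n+1\\
\ricci&\PP(V)&\sum_i|B(X,e_i)|^2&rm-m+1\\
\scal&\text{a point}&\sum_{i,j}|B(e_i,e_j)|^2&rN
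\end{array}
$$
The four curvatures agree when $m=1$, and we use the first row only for $m\geq2$. \emph{We always assume that $k\geq1$.} Otherwise, at each point the curvature equals the ambient one in some direction \cite{AG}.

For $a\in\mathbb R$, define the exceptional set and its volume fraction by
$$\cN(s,a)=\Big\{x\in Z(s):\ \max_{\xi}\kappa_{Z(s)}(x,\xi)\geq-a\Big\},\qquad \beta(s,a)=\frac{\vol\cN(s,a)}{\vol Z(s)}.$$
The main theorem of Ancona and Gayet \cite{AG} states that, for positive $a_d$ and large $d$,
\begin{equation}\label{AGbound}
\E\,\beta(s,a_d)\leq C\Big(\frac{a_d+C}d\Big)^k.
\end{equation}

\subsection{Main results}
For $x\in M$, a complex $m$-plane $V\subset T_xM$ and $\xi\in\cD(V)$, let $\kappa_0(x,V,\xi)$ be the curvature $\kappa$ computed from the restriction to $V$ of the curvature tensor of $M$. We write $\langle\cdot\rangle$ for the average over $(x,V,\xi)$, where $x$ is uniform in $M$ and $V,\xi$ follow the unitarily invariant laws (the two lines being independent for $\hbc$). Define the weights
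\begin{align*}
w_{\hbc}&=2^{k+1}\binom rk\binom{n+1}k\binom{2m-2}{m-1}\frac{(1-t)^{m-1}}{(1+t)^{r+1}},\qquad\text{where }t=|\langle X,Y\rangle|^2,\\
w_{\hsc}&=2^{m-1}\binom rk\binom{n+1}k,\qquad\qquad
w_{\scal}=\frac1{k!}\prod_{i=1}^r\frac{(n+1+N-i)!}{(n+1-i)!},
\end{align*}
and let $w_{\ricci}>0$ be the Gaussian moment \eqref{wric}, which depends only on $n$ and $r$. Our first theorem replaces \eqref{AGbound} with an asymptotic equality.

\begin{theorem}[Expected volume fraction]\label{mean}
For any real sequence $a_d=o(d)$,
$$\E\,\beta(s,a_d)=\frac1{(4\pi d)^k}\Big(\big\langle w_\kappa\,(a_d+\kappa_0)_+^k\big\rangle+o\big((1+|a_d|)^k\big)\Big).$$
In particular, if moreover $a_d\to+\infty$, then $\E\,\beta(s,a_d)\sim\langle w_\kappa\rangle\big(\frac{a_d}{4\pi d}\big)^k$.
\end{theorem}

So the four exponents in \eqref{AGbound} are optimal. The expectation does not always describe a typical submanifold, however, and the next theorem says when it does.

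\begin{theorem}[Law of large numbers and threshold]\label{threshold}
Let $a_d=o(d)$ and
$$\Lambda_d=d^n\Big(\frac{1+|a_d|}d\Big)^{k-m}.$$
\begin{enumerate}
\item If $\Lambda_d\to\infty$ and $\liminf a_d>-\max\kappa_0$, then
$$\frac{\beta(s,a_d)}{\E\,\beta(s,a_d)}\longrightarrow1\quad\text{in }L^1.$$
\item There is a constant $C$, independent of $(a_d)$, such that for large $d$,
$$\mu_d\big[\kappa_{Z(s)}<-a_d\text{ at every point and in every direction}\big]\geq1-C\Lambda_d.$$
\end{enumerate}
\end{theorem}

The second hypothesis in (1) is natural, since $\cN(s,a)$ is empty when $a<-\max\kappa_0$. The first one is automatic if $k<n+m$, and thus always holds for $\hbc$ and $\hsc$. We do not determine the limiting behaviour in the critical window where $\Lambda_d$ is of order one.

\begin{example}[Projective space]
In $\C\PP^n$ with $L=\mathcal O(1)$ and the Fubini--Study metric, the ambient bisectional curvature is $2\pi(1+t)$. For $m\geq2$, the variable $t$ has density $(m-1)(1-t)^{m-2}$, and $\int_0^1(1-t)^{2m-3}(1+t)^{1-2m}\dd t=\frac1{4(m-1)}$. Hence, if $3r\geq2n-1$, the volume fraction where the bisectional curvature is not negative satisfies
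$$d^k\beta(s,0)\longrightarrow\frac12\binom{2m-2}{m-1}\binom rk\binom{n+1}k\quad\text{in }L^1,\qquad k=3r-2n+2.$$
For $\hsc$ the corresponding limit is $w_{\hsc}$. For instance, the region of non-negative curvature of a random plane curve, whose total area is $d$, has area tending to $3$.
\end{example}

\begin{corollary}[Maximum of the curvature]\label{maximum}
Let $\max\kappa_{Z(s)}$ be the maximum over all points and directions.
\begin{enumerate}
\item If $k<n+m$, then $\max\kappa_{Z(s)}\to\max\kappa_0$ in probability.
\item If $k>n+m$ and $\theta=1-\frac n{k-m}$, then for any sequence $u_d\to+\infty$,
$$\mu_d\big[-u_d\,d^\theta\leq\max\kappa_{Z(s)}\leq-d^\theta/u_d\big]\longrightarrow1.$$
\end{enumerate}
The second case occurs exactly for the scalar curvature with $m\geq2$ and $n\geq5$, and for the Ricci curvature with $m\geq2$, $r\geq4$ and $n\geq8$.
\end{corollary}

Our last theorem concerns large deviations, and allows $a_d$ to be of order $d$. View a symmetric bilinear map $B:\C^m\times\C^m\to\C^r$ as an $r\times N$ matrix, by means of a unitary basis of the symmetric tensors in $\C^m\otimes\C^m$. Choose $B$ at random with density proportional to
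\begin{equation}\label{law}
\det(I_r+BB^*)^{-(n+1+N)},
\end{equation}
and set $\varphi(\tau)=\PP\big[\min_\xi|B(\xi)|^2\leq\tau\big]$. We will see that $\varphi$ is continuous and that $\varphi(0)=0$. For $n=2$, one finds $\varphi(\tau)=1-(1+\tau)^{-3}$.

\begin{theorem}[Exponential concentration]\label{conc}
Assume that $a_d/(4\pi d)\to\tau\in[0,\infty)$.
\begin{enumerate}
\item For any $\delta>0$ there is $c>0$ such that, for large $d$,
$$\mu_d\big[|\beta(s,a_d)-\varphi(\tau)|>\delta\big]\leq e^{-cd^n}.$$
\item If $\tau>0$ is small enough, there are $\delta,C>0$ such that, for large $d$,
$$\mu_d\big[\beta(s,a_d)>\varphi(\tau)+\delta\big]\geq e^{-Cd^n}.$$
\end{enumerate}
\end{theorem}

In fact the whole distribution of the second fundamental form concentrates at this speed, for all $n$ and $r$; see Proposition~\ref{empirical}. The Borel--Cantelli lemma gives the following consequence, which was obtained in \cite{AG} for $k\geq2$ and $a_d=1$. The case $k=1$ contains the plane curves and the Ricci curvature of all hypersurfaces.

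\begin{corollary}[Almost sure convergence]
If $a_d/(4\pi d)\to\tau\in[0,\infty)$ and $s_d$ has law $\mu_d$, then $\beta(s_d,a_d)\to\varphi(\tau)$ almost surely. In particular, for $a_d=o(d)$, the volume fraction where $\kappa_{Z(s_d)}<-a_d$ tends to one almost surely.
\end{corollary}

For curves in surfaces and $\tau>0$, the convergence of the expectation of $\beta$ is due to Ancona and Gayet \cite{AG2}. Large deviations for the volume of a random hypersurface inside a domain were proved by Shiffman, Zelditch and Zrebiec \cite{SZZ}, and central limit theorems for linear statistics in any codimension by Guo \cite{Guo}. These two works do not deal with curvature. Using Donaldson's method \cite{Do}, Mohsen \cite{Mo} constructed complete intersections with everywhere negative curvature $\kappa$, under conditions which all amount to $k>m$. By Corollary~\ref{maximum}, everywhere negative curvature is typical when $k>n+m$, whereas in $\C\PP^n$ its probability tends to zero when $m<k<n+m$.

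We take from \cite{AG} the combination of the Kac--Rice formula with tubes around a discriminant, whose codimension is counted as in \cite{Mo}. Combining Gaussian concentration with the stability of regular zeros is an idea of Nazarov and Sodin \cite{NS}, and the proof of Theorem~\ref{conc}(2) is a barrier argument in the spirit of \cite{NS,GW}. Two observations drive our proofs. First, curvature is unchanged when $s$ is multiplied by a constant. The comparison with the local model therefore has a \emph{relative} error $o(1)$, even for very rare events. Second, the volume of $Z(s)$ is deterministic, so that lower deviation bounds imply upper ones.

\section{Symmetric bilinear maps and tubes around the discriminant}\label{sec2}

In what follows, $c$ and $C$ are positive constants which may change from line to line, and $\BB(R)$ is the Euclidean ball of radius $R$ centred at $0$. A standard Gaussian vector in a Hermitian space has density proportional to $e^{-|v|^2}$.

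Let $\cS=\sym(\C^m,\C^r)$ be the space of symmetric bilinear maps, with the norm $|B|^2=\sum_{i,j}|B(e_i,e_j)|^2$. Let $\cD=\cD(\C^m)$ and $p=\dim\cD$. We normalize the metric of $\PP(\C^m)$ so that its tangent space at a unit vector $X$ is $X^\perp$. Its volume is then $\pi^{m-1}/(m-1)!$.

Each $B\in\cS$ defines a holomorphic section $\xi\mapsto B(\xi)$ of a Hermitian bundle $\cF\to\cD$, with the norm given in the table. In the four cases, $\cF$ is $(\mathcal O(1)\boxtimes\mathcal O(1))^r$, $\mathcal O(2)^r$, $\mathcal O(1)^{rm}$ and $\cS$. Its rank is $p+k$, and the evaluation maps $\ev_\xi:\cS\to\cF_\xi$ are onto. Thus
$$\cI=\{(\xi,B):B(\xi)=0\}$$
is a vector bundle over $\cD$, of total dimension $\dim\cS-k$. Its image in $\cS$ is an irreducible algebraic cone $\Delta$, the \emph{discriminant}. Since $\cD$ is compact,
\begin{equation}\label{distance}
\dist(B,\Delta)\leq C\min_\xi|B(\xi)|.
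\end{equation}

Set $\ell=\min(k,m)$. We call $B\in\Delta$ \emph{generic} if the following hold:
\begin{enumerate}
\item[(a)] $B$ has a unique zero $\xi$, up to the exchange of the two lines in the case of $\hbc$;
\item[(b)] the derivative $\nabla B(\xi):T_\xi\cD\to\cF_\xi$ is injective;
\item[(c)] there is a symmetric trilinear map $A$ on $\C^m$, with values in $\C^r$, such that the map $v\mapsto A(v,\cdot,\cdot)(\xi)$ from $\C^m$ to $\cF_\xi/\im\nabla B(\xi)$ has rank $\ell$.
\end{enumerate}
For $\hbc$, condition (b) fails at a zero on the diagonal. A generic $B$ therefore has exactly $\iota$ zeros, where $\iota=2$ for $\hbc$ and $\iota=1$ otherwise. Let $\Delta'$ be the Zariski closure of the set of non-generic elements of $\Delta$. Both $\Delta$ and $\Delta'$ are invariant under $GL_m\times GL_r$.

\begin{lemma}\label{generic}
The cone $\Delta$ has codimension $k$ and $\Delta'$ has codimension at least $k+1$. At a point $B\in\Delta\setminus\Delta'$ with zero $\xi$, the cone $\Delta$ is smooth, with tangent space $\{\dot B:\dot B(\xi)\in\im\nabla B(\xi)\}$.
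\end{lemma}

\begin{proof}
Conditions (b) and (c) together define a Zariski open subset of $\cI$. We first check that it is not empty. Write $XY=\frac12(X\otimes Y+Y\otimes X)$.

For $\hsc$, and for $\hbc$ off the diagonal, the map sending $\xi$ to $[XX]$, respectively $[XY]$, is an immersion into the projective space of symmetric tensors. Hence $\nabla B(\xi)$ can be any linear map $\C^p\to\C^r$ when $B$ ranges over $\ker\ev_\xi$, and $r=p+k>p$. Multiplication by $XY$ is injective in the symmetric algebra, so $A(\cdot,X,Y)$ can be any linear map too. This gives (b) and (c).

For $\ricci$ and $\scal$, let the last component of $A$ be the polarization of $x_1\sum_jx_j^2$, and let the others vanish. The last component of $A(e_1,\cdot,\cdot)$ is a non-degenerate form. This settles the scalar case. For $\ricci$, take $\xi=[e_1]$ and $B(x,y)=(\sum_{j\geq2}x_jy_j,0,\dots,0)$, so that (b) holds. If $r\geq2$, then $\im\nabla B(\xi)$ lies in the first component, and the rank in (c) is $m=\ell$. If $r=1$, then $\ell=1$ and the quotient in (c) is given by evaluation at $e_1$. It suffices to note that $A(e_1,e_1,e_1)\neq0$.

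Since $\cI$ is irreducible, the maps $B$ having a zero where (b) or (c) fails lie in codimension at least $k+1$. We turn to (a). For $\ricci$ the zero set is a projective subspace, so (b) implies (a). For $\hbc$ and $\hsc$, two directions which are distinct up to exchange give non-proportional tensors $XY$, by unique factorization. They impose $2r$ independent conditions on $B$. So (a) fails in codimension at least $2r-2p=2k\geq k+1$.

Finally, $T_{(\xi,B)}\cI$ has equation $\dot B(\xi)+\nabla B(\xi)\dot\xi=0$. Under (b), the projection $\cI\to\cS$ is thus an immersion at $(\xi,B)$. By (a) and the compactness of $\cD$, it maps a neighbourhood of $(\xi,B)$ onto a neighbourhood of $B$ in $\Delta$. The remaining assertions follow.
\end{proof}

Write $\mathcal A^\delta$ for the closed $\delta$-neighbourhood of a set $\mathcal A$. By Wongkew's theorem \cite{Wo}, if $\mathcal A\subset\C^D$ is algebraic of codimension at least $q$, there is $C$ such that
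\begin{equation}\label{wongkew}
\leb\big(\mathcal A^\delta\cap(v+\BB(R))\big)\leq C\delta^{2q}R^{2D-2q}\qquad\text{for all }v\in\C^D\text{ and }\delta,R>0.
\end{equation}

\begin{lemma}\label{tube}
Let $\mathcal A,\mathcal A'\subset\C^D$ be algebraic, of codimensions at least $q$ and $q+1$. For all $\gamma,R,\delta>0$ and $\eta\in(0,1]$,
$$\int_{\dist(v,\mathcal A)\leq\delta(1+|v|)}e^{-\gamma|v|^2}\dd v\leq C_\gamma\delta^{2q}
\qquad\text{and}\qquad
\leb\big(\mathcal A^\delta\cap(\mathcal A')^\eta\cap\BB(R)\big)\leq C_R\,\delta^{2q}\eta^2.$$
\end{lemma}

\begin{proof}
For the first bound, apply \eqref{wongkew} on each shell $i\leq|v|<i+1$ and sum. For the second, \eqref{wongkew} applied to $\mathcal A'$ shows that a maximal $\eta$-separated subset of $(\mathcal A')^\eta\cap\BB(R)$ has at most $C_R\eta^{2q+2-2D}$ points. Now apply \eqref{wongkew} to $\mathcal A$ in the balls of radius $\eta$ centred at these points.
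\end{proof}

Let $W$ be an $r\times r$ complex Wishart matrix with $n+1$ degrees of freedom, that is, $W=HH^*$ for a standard Gaussian $r\times(n+1)$ matrix $H$. Its density is proportional to $(\det W)^{n+1-r}e^{-\tr W}$. Each principal minor of size $i$ is a product of independent Gamma variables of shapes $n+1,\dots,n+2-i$; see \cite{Go}. Let $G\in\cS$ be an independent standard Gaussian vector. Then
$$B=W^{-1/2}G$$
follows the law \eqref{law}, because its density is $\pi^{-rN}\E[(\det W)^Ne^{-\tr WBB^*}]$.

\begin{proposition}\label{small}
One has $\varphi(\epsilon)\leq C\epsilon^k$ for all $\epsilon>0$. Moreover, let $b_\epsilon$ be continuous functions on $\cD$, symmetric in the case of $\hbc$, which converge uniformly to $b$ along a sequence $\epsilon\to0$. Then
$$\epsilon^{-k}\,\PP\big[\exists\xi,\ |B(\xi)|^2\leq\epsilon b_\epsilon(\xi)\big]\longrightarrow\frac1{\vol\cD}\int_\cD w_\kappa\,b_+^k\dd\xi.$$
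\end{proposition}

\begin{proof}
We have $|G(\xi)|^2\leq\|W\|\,|B(\xi)|^2$. By \eqref{distance} and Lemma~\ref{tube},
$$\PP\big[\min_\xi|B(\xi)|^2\leq\epsilon\ \big|\ W\big]\leq C\|W\|^k\epsilon^k.$$
This proves the first assertion. By dominated convergence, it also allows us to compute the limit for fixed $W$ and to average afterwards.

\emph{The volume of the tube.} Let $U_\epsilon\subset\cS$ be the event in the statement. We claim that, for $\chi$ continuous with compact support in $\cS\setminus\Delta'$,
\begin{equation}\label{tubelimit}
\epsilon^{-k}\int_{U_\epsilon}\chi\longrightarrow\frac{\pi^k}{\iota\,k!}\int_\cD b_+(\xi)^k\int_{\ker\ev_\xi}\chi(B)\,\frac{\det(\nabla B(\xi)^*\nabla B(\xi))}{\det(\ev_\xi\ev_\xi^*)}\dd B\dd\xi.
\end{equation}
By \eqref{distance} and a partition of unity, we may assume that $\chi$ is supported near a point $B_0\in\Delta\setminus\Delta'$. Let $\xi_0$ be a zero of $B_0$. For $(\xi,B')\in\cI$ near $(\xi_0,B_0)$ and small $y\in(\im\nabla B'(\xi))^\perp\subset\cF_\xi$, set
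$$B=B'+\ev_\xi^*(\ev_\xi\ev_\xi^*)^{-1}y.$$
At $y=0$, the differential of this map is the identity on $\ker\ev_\xi$, and its composition with $\ev_\xi$ is $\dot y-\nabla B'(\xi)\dot\xi$. Hence $(\xi,B',y)$ are coordinates near $B_0$. The Jacobian at $y=0$, relative to $\mathrm d\xi\dd B'\dd y$, is the quotient of determinants in \eqref{tubelimit}.

In a chart of $\cD$ and a unitary frame of $\cF$, we have $B(\xi+u)=y+\nabla B'(\xi)u+O(|u||y|+|u|^2)$. The first two terms are orthogonal, so (b) gives
$$|B(\xi+u)|^2=(1+O(|u|))\big(|y|^2+|\nabla B'(\xi)u|^2\big).$$
Away from the zeros of $B_0$, the section $B$ is bounded below. For $\hbc$, the second zero gives the same condition as the first, by symmetry. So if $B\in U_\epsilon$, the defining inequality holds at some $\xi+u$ with $u=O(\sqrt\epsilon)$, and then $|y|^2\leq\epsilon(b(\xi)+o(1))$. Conversely, $|y|^2\leq\epsilon b_\epsilon(\xi)$ implies $B\in U_\epsilon$. The set $\{|y|^2\leq\epsilon b\}$ has volume $\pi^k\epsilon^kb_+^k/k!$. This proves \eqref{tubelimit}, since its right-hand integral counts each point of $\Delta\setminus\Delta'$ exactly $\iota$ times.

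By Lemma~\ref{tube}, neighbourhoods of $\Delta'$ and of infinity contribute arbitrarily little to the left-hand side, uniformly in $\epsilon$, when $\chi$ is a Gaussian density. The preimage of $\Delta'$ in $\cI$ has measure zero. So \eqref{tubelimit} also holds when $\chi$ is the density of $B$ given $W$. We obtain the stated limit, with the weight
\begin{equation}\label{weight}
w(\xi)=\frac{\pi^k\vol\cD}{\iota\,k!}\ \E\Big[\rho_{\xi,W}\ \E\big[\det(\nabla B(\xi)^*\nabla B(\xi))\ \big|\ W,\ B(\xi)=0\big]\Big],
\end{equation}
where $\rho_{\xi,W}$ is the density of $B(\xi)$ at $0$, given $W$.

\emph{The weights for $\hbc$ and $\hsc$.} The components $G_\alpha$ of $G$ are independent, and $G_\alpha(X,Y)$ and $G_\alpha(X',Y')$ have covariance $\langle XY,X'Y'\rangle$. Let $v$ be the variance of $G_\alpha(\xi)$, and $\Gamma$ the covariance matrix of $\nabla G_\alpha(\xi)$ given $G_\alpha(\xi)=0$. Then $\rho_{\xi,W}=(\pi v)^{-r}\det W$. Let $\mathsf e_i$ denote the $i$-th elementary symmetric function of the eigenvalues. Diagonalizing $W$ and using the Cauchy--Binet formula, we find that the inner expectation in \eqref{weight} is $p!\,\mathsf e_p(W^{-1})\det\Gamma$. Now $\mathsf e_p(W^{-1})\det W=\mathsf e_k(W)$ has mean $k!\binom rk\binom{n+1}k$. Therefore
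$$w=\binom rk\binom{n+1}k\frac{p!\vol\cD}{\iota\,\pi^p}\,\frac{\det\Gamma}{v^r}.$$
For $\hsc$, we have $v=1$ and $\Gamma=2I_{m-1}$, which gives $w_{\hsc}$.

For $\hbc$, we have $v=(1+t)/2$. The number $v\det\Gamma$ is the Gram determinant of the tensors $XY$, $X'Y$ and $XY'$, where $X'$ and $Y'$ run through unitary bases of $X^\perp$ and $Y^\perp$. In adapted bases the Gram matrix is block diagonal. The plane spanned by $X,Y$ gives a $3\times3$ block of determinant $(1-t)/2$. Each of the $m-2$ basis vectors $e$ orthogonal to this plane gives the pair $(eY,Xe)$, of Gram determinant $(1-t)/4$. So $v\det\Gamma=2^{3-2m}(1-t)^{m-1}$, which gives $w_{\hbc}$.

\emph{The other weights.} For $\scal$, formula \eqref{weight} reads $w=\E[(\det W)^N]/k!$, which is $w_{\scal}$. For $\ricci$, take $\xi=[e_1]$. Then $\rho_{\xi,W}=2^{r(m-1)}\pi^{-rm}(\det W)^m$, and on $\{B(\xi)=0\}$ the derivative $\nabla B(\xi)$ is the restriction of $B$ to $e_1^\perp$. Thus
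\begin{equation}\label{wric}
w_{\ricci}=\frac{2^{r(m-1)}}{k!\,(m-1)!}\ \E\Big[(\det W)^m\det\Big(\sum_{\alpha=1}^r\lambda_\alpha^{-1}T_\alpha^*T_\alpha\Big)\Big],
\end{equation}
where the $\lambda_\alpha$ are the eigenvalues of $W$, and the $T_\alpha$ are standard Gaussian symmetric matrices of size $m-1$, independent of each other and of $W$. The integrand is an almost surely positive polynomial in the $\lambda_\alpha$, $T_\alpha$ and $T_\alpha^*$, so $0<w_{\ricci}<\infty$.
\end{proof}

\section{A formula for the curvatures in terms of jets}\label{sec3}

Let $\sigma_x$ be the second fundamental form of $Z(s)$ at $x$, and set $B_x=\sigma_x/\sqrt{2\pi d}$. The Gauss equation $\hbc_Z(X,Y)=\hbc_M(X,Y)-2|\sigma(X,Y)|^2$, see \cite{GK}, gives in all four cases
\begin{equation}\label{gauss}
\kappa_{Z(s)}(x,\xi)=\kappa_0(x,T_xZ(s),\xi)-4\pi d\,|B_x(\xi)|^2.
\end{equation}

Around each $x\in M$, choose holomorphic coordinates and holomorphic frames of $E$ and $L$ in which
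$$g=g_0+O(|z|^2),\qquad h^E=I_r+O(|z|),\qquad h=e^{-\pi|z|^2+O(|z|^3)},$$
where $g_0$ is the Euclidean metric. We make these choices with uniform bounds and measurably in $x$. In these frames, set
$$f_{x,d}(z)=f_{x,d}[s](z)=d^{-n/2}s\big(z/\sqrt{\pi d}\big).$$
We call $z$ the \emph{rescaled coordinate} at $x$, and write $g_{x,d}$ for the metric $\pi d\,g$ in this coordinate. On any fixed ball, uniformly in $x$, we have $g_{x,d}=g_0+O(1/d)$ in the $C^1$ norm, and
\begin{equation}\label{norms}
|s|^2=(1+o(1))\,d^ne^{-|z|^2}|f_{x,d}(z)|^2.
\end{equation}

Let $\cH$ be the Hilbert space of square integrable holomorphic maps $\BB(2)\subset\C^n\to\C^r$. Its norm controls all derivatives on compact subsets. For $f\in\cH$, define the \emph{$2$-jet}
$$jf(z)=\Big(f(z),Df(z),\tfrac1{\sqrt2}D^2f(z)\Big)\in\cJ:=\C^r\times\mathrm{Hom}(\C^n,\C^r)\times\sym(\C^n,\C^r).$$
We write jets as $\zeta=(F,S,G)$, and set $\cJ_0=\{F=0\}$. The jets of $\cJ_0$ such that $S$ is onto and $G_{|\ker S}\in\Delta$ form a locally trivial bundle with irreducible fibre over the space of surjective maps $S$. Let $\Sigma$ be the Zariski closure of this set, and $\Sigma^\circ\subset\Sigma$ the Zariski open subset where $S$ is onto and $G_{|\ker S}\notin\Delta'$. By Lemma~\ref{generic}, $\Sigma^\circ$ is smooth, $\Sigma$ has codimension $k$ in $\cJ_0$, and $\Sigma\setminus\Sigma^\circ$ has codimension at least $k+1$ in $\cJ_0$.

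\begin{lemma}\label{jets}
Let $y\in Z(s)$ be a regular point with rescaled coordinate $z$ at $x$, where $|z|\leq1$, and let $jf_{x,d}(z)=(0,S,G)$. Identify $T_yM$ with $\C^n$ by the unscaled chart. Then
\begin{equation}\label{second}
S\circ B_y=-G_{|\ker S}+O(|S|/d),
\end{equation}
and the error term vanishes if $z=0$. If moreover $y\in\cN(s,a)$ and $\epsilon=\frac{1+|a|}{4\pi d}$, then
\begin{equation}\label{near}
\dist(jf_{x,d}(z),\Sigma)\leq C\sqrt\epsilon\,|jf_{x,d}(z)|.
\end{equation}
\end{lemma}

\begin{proof}
Under this identification, $\sqrt2B_y$ is the second fundamental form of $\{f_{x,d}=0\}$ for $g_{x,d}$. For tangent vector fields $X,Y$, differentiating $Df_{x,d}(Y)=0$ gives $S(D_XY)=-\sqrt2\,G(X,Y)$. The Christoffel symbols of $g_{x,d}$ are $O(1/d)$ and vanish at $0$. This proves \eqref{second}.

If $y\in\cN(s,a)$, then \eqref{gauss} provides $\xi$ with $|B_y(\xi)|\leq C\sqrt\epsilon$. As $1/d\leq C\sqrt\epsilon$, we get $|G_{|\ker S}(\xi)|\leq C\sqrt\epsilon\,|S|$. Now \eqref{near} follows from \eqref{distance}.
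\end{proof}

The next lemma will prevent the exceptional set from concentrating in small balls. For an integer $q\geq1$, let $\cU_q\subset\cH$ be the interior of the set of maps $f$ such that $\|f\|\leq q$ and
\begin{equation}\label{Uq}
\forall\delta>0,\qquad\vol_{2m}\big\{z\in\BB(1/q):\ f(z)=0,\ \dist(jf(z),\Sigma)\leq\delta\big\}\leq q\,\delta^{2\ell},
\end{equation}
where $\vol_{2m}$ is the Hausdorff measure. The open sets $\cU_q$ increase with $q$.

\begin{lemma}\label{transverse}
Let $\zeta\in\Sigma^\circ$. For Lebesgue almost every symmetric trilinear map $A$ on $\C^n$ with values in $\C^r$, any $f_0\in\cH$ with $jf_0(0)=\zeta$ and $D^3f_0(0)=A$ belongs to $\bigcup_q\cU_q$.
\end{lemma}

\begin{proof}
Write $\zeta=(0,S,G)$. Let $\Theta$ be a holomorphic submersion to $\C^k$ which defines $\Sigma$ in $\cJ_0$ near $\zeta$, and set $\Theta_f(z)=\Theta(Df(z),D^2f(z)/\sqrt2)$. On $\ker S$, the derivative of $\Theta_{f_0}$ at $0$ is
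$$v\longmapsto D\Theta_\zeta\Big(\sqrt2\,G(v,\cdot),\ \tfrac1{\sqrt2}A(v,\cdot,\cdot)\Big).$$
This is an affine function of $A$. By the description of the tangent space of $\Delta$ in Lemma~\ref{generic} and by (c), its linear part has rank $\ell$ for some $A$. So one of its minors of size $\ell$ is a non-zero polynomial in $A$. Take $A$ outside the zero set of this polynomial.

The $r$ components of $f_0$, together with $\ell$ components of $\Theta_{f_0}$ and $m-\ell$ suitable linear forms, are then coordinates near $0$. For $f$ close to $f_0$, the corresponding functions are coordinates on a fixed ball centred at $0$, with uniform bi-Lipschitz constants. After shrinking the ball, $|\Theta_f|\leq C\dist(jf,\Sigma)$ on it. For large $q$, these coordinates map the set in \eqref{Uq} into the product of $\{0\}\subset\C^r$, a ball of radius $C\delta$ in $\C^\ell$, and a bounded subset of $\C^{m-\ell}$. Hence $f_0\in\cU_q$ for large $q$.
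\end{proof}

\section{The Bergman kernel and the law of the second fundamental form}\label{sec4}

\subsection{The Bargmann--Fock model}
Let $f_\infty(z)=\sum_Ia_Iz^I/\sqrt{I!}$, where $I$ runs through the multi-indices and the $a_I\in\C^r$ are independent standard Gaussian vectors. The covariance of $f_\infty$ is $e^{\langle z,z'\rangle}I_r$, and $jf_\infty(0)$ is a standard Gaussian vector of $\cJ$. The law of the zero set is invariant under translations, since $e^{-\langle z,u\rangle-|u|^2/2}f_\infty(z+u)$ has the law of $f_\infty$.

Give $(S,G)\in\cJ_0$ the standard Gaussian law multiplied by $\frac{m!}{n!}\det(SS^*)$. This is a probability measure. Identifying $T_xM$ with $\C^n$, let $\nu_x$ be the law of
\begin{equation}\label{VB}
(V,B)=\big(\ker S,\ -S^*(SS^*)^{-1}G_{|\ker S}\big).
\end{equation}
Write $S=W^{1/2}U$ with $UU^*=I_r$. The matrices $W$ and $U$ are independent, $U$ is uniform, and the weight $\det W$ raises the number of degrees of freedom of $W$ from $n$ to $n+1$. Moreover $B=-U^*W^{-1/2}G_{|V}$, and $U^*$ is an isometry onto $V^\perp$. Hence, \emph{under $\nu_x$, the plane $V$ is uniform and, given $V$, the map $B$ follows the law \eqref{law} in any unitary bases of $V$ and $V^\perp$.}

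Let $\cX$ be the bundle of triples $(x,V,B)$, where $V\subset T_xM$ is a complex $m$-plane and $B\in\sym(V,V^\perp)$. We denote by $\mathrm dx$ the normalized volume of $M$, and set $\nu=\int_M\nu_x\dd x$, a probability measure on $\cX$.

\subsection{Estimates for the Bergman kernel}
The covariance of $s$ is the Bergman kernel of $E\otimes L^d$. Its near-diagonal asymptotics \cite[Theorem 4.2.1]{MM} and its exponential decay \cite{MM2} read as follows in our frames:
\begin{align}
\E\big[f_{x,d}(z)f_{x,d}(z')^*\big]&\longrightarrow e^{\langle z,z'\rangle}I_r&&\text{locally uniformly in $z,z'$, uniformly in $x$,}\label{bergman1}\\
\big|\E\big[f_{x,d}(z)f_{y,d}(z')^*\big]\big|&\leq Ce^{-c\sqrt d\dist(x,y)}&&\text{for $x,y\in M$ and $|z|,|z'|\leq2$.}\label{bergman2}
\end{align}
By Cauchy's estimates, similar statements hold for derivatives. By \eqref{bergman1}, the Gaussian vectors $f_{x,d}$ have bounded moments of every order in $L^2(\BB(3))$. They are therefore tight in $\cH$, and $f_{x_d,d}\to f_\infty$ in law in $\cH$ for any sequence $(x_d)$.

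\begin{lemma}\label{covariance}
The following hold for large $d$, uniformly in $x,y\in M$.
\begin{enumerate}
\item The covariance of $jf_{x,d}(z)$ and its inverse are bounded for $|z|\leq1$. For $z=0$, the covariance tends to the identity.
\item For each $\rho>0$, the covariance of $(jf_{x,d}(0),jf_{y,d}(0))$ and its inverse are bounded by some $C_\rho$ when $\dist(x,y)\geq\rho/\sqrt d$. When $\dist(x,y)\geq d^{-1/4}$, the covariance tends to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Polynomials realize arbitrary $2$-jets at two distinct points. So $jf_\infty(z)$ is non-degenerate, and so is $(jf_\infty(0),jf_\infty(z))$ for $z\neq0$. Assertion (1) now follows from \eqref{bergman1}.

By \eqref{bergman2}, assertion (2) holds when $\sqrt d\dist(x,y)\geq R$, for some large $R$. If $\rho\leq\sqrt d\dist(x,y)\leq R$, the rescaled coordinate $z$ of $y$ at $x$ stays in a compact subset of $\C^n\setminus\{0\}$. By \eqref{bergman1}, the bounds hold for $(jf_{x,d}(0),jf_{x,d}(z))$. The changes of rescaled coordinates and of frames between $x$ and $y$ are holomorphic, and they are bounded on fixed balls together with their inverses, by \eqref{norms}. Thus $jf_{y,d}(0)$ is the image of $jf_{x,d}(z)$ under a linear map which is bounded and has bounded inverse.
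\end{proof}

\subsection{The Kac--Rice formula}
By Wirtinger's theorem, all transverse sections satisfy
\begin{equation}\label{volume}
\vol Z(s)=\int_Mc_r(E\otimes L^d)\wedge\frac{\omega^m}{m!}\sim\frac{n!}{m!}\,d^r\vol M.
\end{equation}
Let $p_{x,d}$ be the density of $jf_{x,d}(0)$. For a Borel function $\Psi\geq0$, the Kac--Rice formula (see \cite{BSZ,Le}) states that
\begin{equation}\label{KR}
\E\int_{Z(s)}\Psi(x,s)\dd\!\vol=(\pi d)^r\vol M\int_M\int_{\cJ_0}\E\big[\Psi(x,s)\,\big|\,jf_{x,d}(0)=\zeta\big]\det(SS^*)\,p_{x,d}(\zeta)\dd\zeta\dd x.
\end{equation}
Applied to the section $(x,y)\mapsto(s(x),s(y))$, it gives the same formula for double integrals wherever the pair of jets is non-degenerate, with their joint density and the product of the two determinants.

Let $v_s$ be the normalized volume of $Z(s)$. For a function $\psi$ on $\cX$, set
$$\psi_s(x)=\psi(x,T_xZ(s),B_x),\qquad\widehat\nu_s(\psi)=\int\psi_s\dd v_s.$$
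Thus $\widehat\nu_s$ is a random probability measure on $\cX$.

\begin{proposition}\label{relative}
Let $\rho>0$. Uniformly over all bounded Borel functions $\psi\geq0$ on $\cX$,
\begin{gather}
\E\,\widehat\nu_s(\psi)=(1+o(1))\,\nu(\psi),\label{one}\\
\E\iint_{\dist(x,y)\geq\rho/\sqrt d}\psi_s(x)\psi_s(y)\dd v_s\dd v_s\leq(1+o(1))\,\nu(\psi)^2+C_\rho\,d^{-n/2}\sup_x\nu_x(\psi)^2.\label{two}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma~\ref{jets} with $z=0$, the pair $(T_xZ(s),B_x)$ is given exactly by \eqref{VB}. So for $\Psi=\psi_s(x)$, the function integrated against $p_{x,d}$ in \eqref{KR} is non-negative and homogeneous of degree $2r$ in $\zeta$. If $p_{x,d}$ were the standard density, the integral over $\cJ_0$ would be $\pi^{-r}\frac{n!}{m!}\nu_x(\psi)$.

A Gaussian density on $\C^D$ whose covariance has its spectrum in $[\lambda^{-1},\lambda]$ lies between $(\pi\lambda)^{-D}e^{-\lambda|\zeta|^2}$ and $(\lambda/\pi)^De^{-|\zeta|^2/\lambda}$. By homogeneity and a dilation, replacing it with the standard density changes the integral by a factor between $\lambda^{-C}$ and $\lambda^C$, where $C$ depends only on $n$ and $r$. Lemma~\ref{covariance}(1) and \eqref{volume} now give \eqref{one}.

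We argue in the same way with two points, using Lemma~\ref{covariance}(2). The integrand relative to $\mathrm dx\dd y$ is at most $(1+o(1))\nu_x(\psi)\nu_y(\psi)$ when $\dist(x,y)\geq d^{-1/4}$. It is at most $C_\rho\nu_x(\psi)\nu_y(\psi)$ on the remaining region, whose measure is $O(d^{-n/2})$.
\end{proof}

\section{Proofs of the main results}\label{sec5}

Throughout this section, we set $\epsilon_d=(1+|a_d|)/(4\pi d)$.

\begin{proof}[Proof of Theorem~\ref{mean}]
Let $b_d=(a_d+\kappa_0)/(1+|a_d|)$, and let $\psi_d$ be the indicator function of
$$\big\{(x,V,B)\in\cX:\ \exists\xi,\ |B(\xi)|^2\leq\epsilon_db_d(x,V,\xi)\big\}.$$
By \eqref{gauss}, $\beta(s,a_d)=\widehat\nu_s(\psi_d)$. Since the $b_d$ are uniformly bounded, Proposition~\ref{small} shows that the $\nu$-probability of this set given $(x,V)$ is at most $C\epsilon_d^k$. In particular,
\begin{equation}\label{sup}
\sup_x\nu_x(\psi_d)\leq C\epsilon_d^k.
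\end{equation}
It suffices to argue along subsequences for which $a_d$ converges in $[-\infty,+\infty]$. Then $b_d$ converges uniformly to a function $b$. By Proposition~\ref{small} for fixed $(x,V)$ and dominated convergence,
$$\epsilon_d^{-k}\nu(\psi_d)=\langle w_\kappa b_+^k\rangle+o(1)=\langle w_\kappa(b_d)_+^k\rangle+o(1).$$
We conclude by \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(1)]
Write $\beta=\beta(s,a_d)$ and $\cN=\cN(s,a_d)$. By hypothesis, every limit $b$ in the previous proof is positive somewhere. As $w_\kappa>0$ almost everywhere, we have
\begin{equation}\label{lower}
\E\beta\geq c\,\epsilon_d^k
\end{equation}
for large $d$. Define a truncation of $\beta$ and a probability measure on $\cH$ by
$$\beta_q=v_s\{x\in\cN:f_{x,d}\in\cU_q\},\qquad Q_d(\mathcal A)=\frac{\E\,v_s\{x\in\cN:f_{x,d}\in\mathcal A\}}{\E\beta}.$$
Thus $\beta_q\leq\beta$ and $\E\beta_q=Q_d(\cU_q)\,\E\beta$. It is enough to show that every subsequence has a further subsequence along which the conclusion holds.

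\emph{Step 1: the truncation loses little.} By Gaussian regression,
$$f_{x,d}=T_{x,d}\big(jf_{x,d}(0)\big)+f'_{x,d},$$
where $T_{x,d}:\cJ\to\cH$ is a deterministic linear map and $f'_{x,d}$ is independent of the jet. By \eqref{bergman1}, uniformly in $x$, the map $T_{x,d}$ converges to the map $T$ sending a jet to its Taylor polynomial, and $f'_{x,d}$ converges in law to $f'_\infty=\sum_{|I|\geq3}a_Iz^I/\sqrt{I!}$.

Whether $x$ belongs to $\cN$ depends only on $x$ and $jf_{x,d}(0)$. So by \eqref{KR}, $Q_d$ is obtained by first drawing a pair $(x,\zeta)\in M\times\cJ_0$, and then adding to $T_{x,d}\zeta$ an independent copy of $f'_{x,d}$. By \eqref{near}, \eqref{volume}, \eqref{lower} and Lemma~\ref{covariance}, the law of $\zeta$ has density at most
$$C\epsilon_d^{-k}e^{-|\zeta|^2/2}\ \mathbf 1\big\{\dist(\zeta,\Sigma)\leq C\sqrt{\epsilon_d}\,|\zeta|\big\}.$$
By the first bound of Lemma~\ref{tube}, these laws have bounded second moments. Along a subsequence, they converge to the law of a vector $\zeta_\infty$, which lies in $\Sigma$. By the second bound, the open set $\{|\zeta|<R,\ \dist(\zeta,\Sigma\setminus\Sigma^\circ)<\eta\}$ has mass at most $C_R\eta^2$ for large $d$, hence also in the limit. So $\zeta_\infty\in\Sigma^\circ$ almost surely.

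Along this subsequence, $Q_d$ converges to the law $Q$ of $T\zeta_\infty+f'_\infty$, where the two terms are independent. Since $D^3f'_\infty(0)$ has a density, Lemma~\ref{transverse} gives $Q(\bigcup_q\cU_q)=1$. The sets $\cU_q$ being open,
\begin{equation}\label{palm}
\lim_{q\to\infty}\ \liminf_{d\to\infty}\ Q_d(\cU_q)=1.
\end{equation}

\emph{Step 2: the second moment.} Fix $q$, and let $\rho=1/(4q)$. Suppose that $f_{x,d}\in\cU_q$. A point of $\cN$ within distance $\rho/\sqrt d$ of $x$ has rescaled coordinate $z\in\BB(1/q)$, and $\dist(jf_{x,d}(z),\Sigma)\leq Cq\sqrt{\epsilon_d}$ by \eqref{near}. By \eqref{Uq}, these points fill a volume at most $C_q\epsilon_d^\ell d^{-m}$. Their $v_s$-measure is thus at most $C_q\epsilon_d^\ell d^{-n}$.

Write $\beta_q^2$ as a double integral. We use the last bound for the pairs at distance less than $\rho/\sqrt d$. For the other pairs, we drop the truncation and use \eqref{two} with $\psi=\psi_d$. Together with \eqref{one}, \eqref{sup} and \eqref{lower}, this gives
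$$\frac{\E\beta_q^2}{(\E\beta)^2}\leq1+o(1)+C_qd^{-n/2}+\frac{C_q}{d^n\epsilon_d^{k-\ell}}.$$
The last denominator is $d^n$ if $k\leq m$, and a constant multiple of $\Lambda_d$ otherwise. So the right-hand side tends to $1$. By the Cauchy--Schwarz inequality,
$$\E\Big|\frac\beta{\E\beta}-1\Big|\leq\frac{\E(\beta-\beta_q)}{\E\beta}+\Big(\E\Big(\frac{\beta_q}{\E\beta}-1\Big)^2\Big)^{1/2}\leq1-Q_d(\cU_q)+\big(2-2Q_d(\cU_q)+o(1)\big)^{1/2}.$$
We let $d\to\infty$, then $q\to\infty$, and use \eqref{palm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(2)]
Let $\delta=\sqrt{\epsilon_d}$, which is less than $1$ for large $d$. Cover $M$ by $O(d^n)$ rescaled unit balls, and choose in each of them a $\delta$-dense set of $O(\delta^{-2n})$ points. If $\cN(s,a_d)$ meets the ball centred at $x$, then by \eqref{near} and Cauchy's estimates one of the chosen points $z$ satisfies
\begin{equation}\label{net}
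\dist(jf_{x,d}(z),\Sigma)\leq C\delta\,\|f_{x,d}\|.
\end{equation}
Fix $x$ and $z$, and let $\zeta=jf_{x,d}(z)$. By Lemma~\ref{covariance}(1) and Gaussian regression on $\zeta$, we have $\|f_{x,d}\|\leq C(1+\|f'\|)(1+|\zeta|)$, where $f'$ is independent of $\zeta$ and has bounded moments of every order. The cone $\Sigma$ has codimension $r+k$ in $\cJ$. Conditioning on $f'$ and applying Lemma~\ref{tube}, we see that \eqref{net} has probability at most
$$C\delta^{2(r+k)}\,\E\big[(1+\|f'\|)^{2(r+k)}\big]\leq C\delta^{2(r+k)}.$$
Summing over $x$ and $z$, we obtain $\mu_d[\cN(s,a_d)\neq\emptyset]\leq Cd^n\delta^{2(r+k-n)}\leq C\Lambda_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maximum}]
By \eqref{gauss}, $\max\kappa_{Z(s)}\leq\max\kappa_0$. If $k<n+m$, Theorem~\ref{threshold}(1) applies to the constant sequence $a_d=\eta-\max\kappa_0$, for any $\eta>0$. So $\cN(s,a_d)\neq\emptyset$ with probability tending to one, which proves (1).

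For (2), we may assume $u_d\leq\log d$. Then $\Lambda_d\to\infty$ for $a_d=u_dd^\theta$, and $\Lambda_d\to0$ for $a_d=d^\theta/u_d$. It remains to apply the two parts of Theorem~\ref{threshold}.

Finally, $k\leq r$ for $\hbc$ and $\hsc$. The inequality $k>n+m$ reads $(r-3)(m-1)>2$ for $\ricci$ and $r(m-1)(m+2)>4m$ for $\scal$. These are the stated ranges.
\end{proof}

The upper bound in Theorem~\ref{conc} comes from the following statement, in which $k$ plays no role.

\begin{proposition}\label{empirical}
Let $1\leq r\leq n-1$. For any continuous $\psi:\cX\to[0,1]$ and any $\delta>0$, there is $c>0$ such that, for large $d$,
$$\mu_d\big[|\widehat\nu_s(\psi)-\nu(\psi)|>\delta\big]\leq e^{-cd^n}.$$
\end{proposition}

\begin{proof}
Both $\widehat\nu_s$ and $\nu$ have mass one. Replacing $\psi$ with $1-\psi$, it is therefore enough to bound the probability that $\widehat\nu_s(\psi)<\nu(\psi)-\delta$. We do so by constructing a Lipschitz minorant of $\widehat\nu_s(\psi)$ with almost the right mean.

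\emph{Step 1: localization.} Through the rescaled chart at $x$, the regular zeros of any $f\in\cH$ form a local complex submanifold of $M$. Each of its points $y$ defines a triple $(y,V,\sigma_y/\sqrt{2\pi d})\in\cX$. Let $\Phi_d(x,f)\in[0,\infty]$ be $m!/\pi^m$ times the integral of $\psi$ over the part of this submanifold where $\dist(x,y)<1/\sqrt{\pi d}$, for the volume induced by $g_{x,d}$. Balls of this radius in $M$ have volume $(1+o(1))d^{-n}/n!$. By Fubini's theorem and \eqref{volume}, uniformly over transverse $s$,
\begin{equation}\label{fubini}
\int_M\Phi_d(x,f_{x,d})\dd x=(1+o(1))\,\widehat\nu_s(\psi).
\end{equation}

Similarly, let $\Phi_\infty(x,f)$ be $m!/\pi^m$ times the Euclidean integral of $\psi(x,V,B)$ over the regular zeros $z$ of $f$ in the open ball $\BB(1)$, where $(V,B)$ is computed from $jf(z)$ by \eqref{VB}. The Kac--Rice formula and translation invariance give
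\begin{equation}\label{BFmean}
\E\,\Phi_\infty(x,f_\infty)=\frac{m!}{\pi^m}\cdot\frac{\pi^n}{n!}\cdot\frac{n!}{\pi^r\,m!}\,\nu_x(\psi)=\nu_x(\psi).
\end{equation}
Suppose that $f_d\to f$ in $\cH$. By the implicit function theorem, each compact piece of the regular zero set of $f$ is a $C^2$ limit of pieces of the regular zero sets of the $f_d$. Since $\psi$ is continuous and non-negative, and $g_{x,d}\to g_0$ in $C^1$,
\begin{equation}\label{lsc}
\liminf_{d\to\infty}\Phi_d(x,f_d)\geq\Phi_\infty(x,f).
\end{equation}

\emph{Step 2: the minorant.} For $\lambda>0$, set
$$\Phi_d^\lambda(x,f)=\inf_{\tilde f\in\cH}\big(\Phi_d(x,\tilde f)+\lambda\|f-\tilde f\|\big),\qquad Y_d^\lambda(s)=\int_M\Phi_d^\lambda(x,f_{x,d})\dd x.$$
The function $\Phi_d^\lambda$ is universally measurable, as its strict sublevel sets are projections of Borel sets. It is finite because $\Phi_d(x,0)=0$, it is $\lambda$-Lipschitz in $f$, and $0\leq\Phi_d^\lambda\leq\Phi_d$.

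By \eqref{norms}, $\|f_{x,d}\|^2$ is at most a constant times the integral of $|s|^2$ over the ball of centre $x$ and radius $3/\sqrt{\pi d}$. Hence $\int_M\|f_{x,d}\|^2\dd x\leq Cd^{-n}\|s\|^2$. As $f_{x,d}$ is linear in $s$, the function $Y_d^\lambda$ is $C\lambda d^{-n/2}$-Lipschitz. The Gaussian concentration inequality for Lipschitz functions \cite{Led} gives
\begin{equation}\label{gaussconc}
\mu_d\big[Y_d^\lambda\leq\E Y_d^\lambda-\delta/3\big]\leq\exp(-c\,\delta^2\lambda^{-2}d^n).
\end{equation}

\emph{Step 3: its mean.} Let $d$ and $\lambda$ tend to infinity along arbitrary sequences, and fix $x$. By Skorokhod's representation theorem, we may assume that $f_{x,d}\to f_\infty$ almost surely in $\cH$. Along any subsequence where $\Phi_d^\lambda(x,f_{x,d})$ stays bounded, almost minimizers $\tilde f$ also converge to $f_\infty$, because $\lambda\to\infty$. So \eqref{lsc} gives $\liminf\Phi_d^\lambda(x,f_{x,d})\geq\Phi_\infty(x,f_\infty)$. By \eqref{BFmean} and two applications of Fatou's lemma, $\liminf\E Y_d^\lambda\geq\nu(\psi)$.

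Consequently, there is a fixed $\lambda$ such that $\E Y_d^\lambda\geq\nu(\psi)-\delta/3$ for all large $d$. By \eqref{fubini}, $\widehat\nu_s(\psi)\geq Y_d^\lambda(s)-\delta/3$ for large $d$. The result follows from \eqref{gaussconc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
(1) The function $u=\min_\xi|B(\xi)|^2$ is continuous on $\cX$, and its distribution function under $\nu$ is $\varphi$. It is homogeneous of degree two in $B$, and the law \eqref{law} has a density. So $u$ has no atom in $(0,\infty)$. It has none at $0$ by Proposition~\ref{small}. By \eqref{gauss}, for any $\eta>0$ and large $d$,
$$\widehat\nu_s(u\leq\tau-\eta)\leq\beta(s,a_d)\leq\widehat\nu_s(u\leq\tau+\eta).$$
Choose $\eta$ so small that $\nu(|u-\tau|\leq2\eta)<\delta/2$. It suffices to apply Proposition~\ref{empirical} to two continuous functions of $u$ which decrease from $1$ to $0$, one on $[\tau-2\eta,\tau-\eta]$ and the other on $[\tau+\eta,\tau+2\eta]$.

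(2) We force $Z(s)$ to contain many almost flat pieces. Let $f_*(z)=(z_1,\dots,z_r)$. By the implicit function theorem and \eqref{second}, there is $c_0>0$ with the following property, for $\tau\in(0,1)$ and large $d$. If
\begin{equation}\label{flat}
\|f_{x,d}[s]-f_*\|\leq c_0\sqrt\tau,
\end{equation}
then the part of $Z(s)$ in the rescaled unit ball at $x$ has volume at least $cd^{-m}$, and $|B_y|^2\leq\tau/2$ on it. By \eqref{gauss}, this part is then contained in $\cN(s,a_d)$.

Let $R\geq10$, and let $(x_i)$ be a maximal $R/\sqrt d$-separated subset of $M$. It has at least $cR^{-2n}d^n$ points, and the rescaled balls $\BB(2)$ at these points are disjoint. Define the linear forms and the peak sections
$$\gamma_i(s)=\sum_{\alpha=1}^r\frac{\partial (f_{x_i,d}[s])_\alpha}{\partial z_\alpha}(0),\qquad t_i=\E\big[\overline{\gamma_i(s)}\,s\big],\qquad t=\sum_it_i.$$
By \eqref{bergman1}, $f_{x_i,d}[t_i]\to f_*$ uniformly in $i$. By \eqref{bergman2}, $\|f_{y,d}[t_i]\|\leq Ce^{-c\sqrt d\dist(x_i,y)}$ for all $y\in M$. A ball of radius $\varrho/\sqrt d$ contains $O(1+\varrho^{2n})$ of the points $x_i$. Summing, we get $\sup_M|t|\leq Cd^{n/2}$, and thus
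$$\|t\|^2\leq Cd^n,\qquad\|f_{x_i,d}[t]-f_*\|\leq Ce^{-cR}+o(1).$$
We take $R=C_1|\log\tau|$, with $C_1$ so large that the last bound is at most $\frac12c_0\sqrt\tau$ for small $\tau$ and large $d$.

Let $N_d=\dim H^0(M,E\otimes L^d)=O(d^n)$ and $\mathcal A=\{\|s\|^2\leq2N_d\}$. By Markov's inequality, $\mu_d(\mathcal A)\geq1/2$. For $s\in\mathcal A$, we have $\sum_i\|f_{x_i,d}[s]\|^2\leq C\|s\|^2\leq Cd^n$. Hence $\|f_{x_i,d}[s]\|\leq CR^n$ for at least half of the indices. Choose $\lambda$, depending on $\tau$, such that $CR^n/\lambda\leq\frac12c_0\sqrt\tau$. Then $t+s/\lambda$ satisfies \eqref{flat} at half of the points $x_i$. By \eqref{volume}, almost every section of $\mathcal A+\lambda t$ therefore satisfies
$$\beta(\cdot,a_d)\geq c_1|\log\tau|^{-2n},$$
where $c_1>0$ does not depend on $\tau$. Since $\varphi(\tau)\leq C\tau^k$, for small $\tau$ this exceeds $\varphi(\tau)+\delta$ for some $\delta>0$. Finally, $\mathcal A$ is symmetric, so that
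$$\mu_d(\mathcal A+\lambda t)=e^{-\lambda^2\|t\|^2}\int_{\mathcal A}\cosh\big(2\lambda\operatorname{Re}\langle s,t\rangle\big)\dd\mu_d(s)\geq\tfrac12e^{-C\lambda^2d^n},$$
which completes the proof.
\end{proof}

\end{document}
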